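\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\po}{\mathfrak{po}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}

\begin{document}
\begin{frontmatter}
\title{Stable homology of Hamiltonian and contact Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analog of the Loday--Quillen--Tsygan theorem in which Grassmann variables take the place of matrices. For an arbitrary contact superalgebra $A$, the homology of the Lie superalgebra $A\otimes G(n)$ is freely generated by local classes, in a range of degrees that grows with $n$ and does not depend on $A$.

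For the zero bracket the space of generators is the tensor product of the Hochschild homology of $A$ and Kontsevich's graph homology. This determines the stable cohomology of Poisson superalgebras and of Tits--Kantor--Koecher superalgebras of Kantor doubles of Grassmann algebras. Contact superalgebras of vector type over arbitrary rings with $1\in A_{\bar0}'A_{\bar0}$ are shown to be stably acyclic.
\end{abstract}

\begin{keyword}
Lie superalgebra \sep Kantor double \sep superconformal algebra \sep Hochschild homology \sep graph complex
\MSC[2020] 17B56 \sep 17B63 \sep 17B66 \sep 17C70 \sep 18G85
\end{keyword}
\end{frontmatter}

\section*{Introduction}

Let $A$ be an associative commutative superalgebra with a Poisson or contact bracket, and let $G(n)$ be the Grassmann algebra. Then $K(A:n)=A\otimes G(n)$ is a Lie superalgebra. This family contains the finite dimensional Poisson superalgebras $\po(n)=K(F:n)$, the Hamiltonian superalgebras and the contact superconformal algebras. For $n\ge3$ the derived superalgebra of $K(A:n)$ is a Tits--Kantor--Koecher construction of a Kantor double \cite{CK}.

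V. Kac and J. van de Leur \cite{KvL} found the central extensions in the superconformal case. C. Mart\'inez, E. Zelmanov and Z. Zhang \cite{MZZ1} approached central extensions over arbitrary rings of coefficients through cyclic homology of Jordan superalgebras. The associative prototype of their results \cite{KL} is the degree two case of the theorem of J.-L. Loday, D. Quillen \cite{LQ} and B. Tsygan \cite{Ts}, which describes the whole homology of large matrix Lie algebras.

\medskip

We prove the corresponding theorem for $K(A:n)$. Fix $k$ and let $n$ be large in terms of $k$ alone. Then the following holds in degrees at most $k$.
\begin{enumerate}
\item For every $A$, the homology of $K(A:n)$ is the symmetric coalgebra on its local part (Theorem \ref{T1}).
\item For the zero bracket on $A$,
$$H_*(A\otimes\po(n))\cong\Sym\big((HH_*(A)\otimes\cH_*)[1]\big).$$
Here $HH_*$ is Hochschild homology, $\cH_*$ is the homology of Kontsevich's complex of not necessarily connected graphs, and $[1]$ raises degrees by one (Theorem \ref{T2}).
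\item The cohomology rings of $\po(n)$, of its derived superalgebra, and of the Hamiltonian superalgebras $K(F[p_1,\dots,q_m]:n)$ are freely generated by Berezin integrals built from graph cocycles (Theorems \ref{T3} and \ref{T4}).
\item If $[a,b]=a'b-ab'$ and $1\in A_{\bar0}'A_{\bar0}$, then $K(A:n)$ has no homology in positive degrees (Theorem \ref{T5}).
\end{enumerate}
We do not give an explicit bound for $n$ in terms of $k$.

\medskip

Cohomology of finite dimensional Lie superalgebras has been studied since the work of D. Fuks and D. Leites \cite{FL,Fu}. For the Poisson series, the earlier results known to us concern low degrees, as in \cite{KST}, or small numbers of variables, as in \cite{Kor}. M. Kontsevich \cite{Ko1} obtained graph homology from Hamiltonian vector fields that vanish at the origin, and A. Hamilton \cite{Ha} extended this to superalgebras. In those theorems the polynomial degree of a chain is fixed as the number of variables grows. We fix only the homological degree. All our classes of positive degree have polynomial degree at least $n$, so the direct limit over $n$ does not see them.

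The main step is to view $G(2m)$ as the $m$-th tensor power of $G(2)$ and to treat all $m$ together. Chains then become polynomial functions on a space that does not depend on $m$. There we use the diagonal filtration of I. Gelfand and D. Fuks (see \cite{Fu}, and \cite{HK} for an algebraic version). Lemma \ref{Lgraph} is due to Kontsevich \cite{Ko2} and to P. Lambrechts and I. Voli\'c \cite{LV}. Our use of the Euler derivation is modeled on an argument of T. Goodwillie \cite{Go}.

Section 1 fixes notation. Section 2 reduces homology to local chains, and Section 3 computes their homology for current superalgebras. Sections 4 and 5 treat Hamiltonian superalgebras and brackets of vector type.

The ground field $F$ has characteristic zero. Homology commutes with extension of scalars, so we assume that $F$ is algebraically closed.

\section{Preliminaries}

Tensor products and symmetric powers obey the sign rule, both for parity and for homological degree. Signs that play no role are written as $\pm$. Symmetric groups are denoted by $\Sigma_j$.

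\subsection{Brackets and chains}

A \emph{contact superalgebra} is a unital associative commutative superalgebra $A$ with a Lie bracket such that $a'=[a,1]$ is an even derivation and
$$[ab,c]=a[b,c]+(-1)^{|b||c|}[a,c]b+abc'.$$
Poisson superalgebras are those with $A'=(0)$. The zero bracket is allowed.

Let $G=G(n)$ have generators $\xi_1,\dots,\xi_n$ and the Poisson bracket $\{\xi_i,\xi_j\}=\delta_{ij}$. Let $\int f$ be the coefficient of $f$ at $\xi_1\cdots\xi_n$. Put $E=\sum\xi_i\partial/\partial\xi_i$ and $D=E-2$. Then $D$ is a derivation of the Lie superalgebra $\po(n)=(G,\{\ ,\ \})$. The bracket of $K(A:n)$ is (see \cite[Proposition 1.1]{MZZ2})
\begin{equation}\label{br}
[af,bg]=(-1)^{|f||b|}\big(ab\{f,g\}+[a,b]fg+\tfrac12ab'(Ef)g-\tfrac12a'bf(Eg)\big).
\end{equation}

Let $C$ be the Chevalley--Eilenberg complex of $K(A:n)$,
$$C_j=(A^{\otimes j}\otimes G^{\otimes j}\otimes\sgn)_{\Sigma_j}.$$
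The \emph{weight} $w$ of a homogeneous $j$-chain is its degree in the $\xi_i$ minus $2j$. We have $d=d_0+d_1$, where $d_0$ comes from the first summand in \eqref{br} and preserves weight, while $d_1$ raises weight by $2$. Thus $d_0$ is the differential of the current superalgebra $A\otimes\po(n)$.

\subsection{Graphs}

Consider finite graphs without loops in which every vertex has valence at least $2$. Multiple edges, disconnected graphs and the empty graph are allowed. An orientation consists of an ordering of the vertices and a direction of each edge. Transposing two vertices or reversing an edge changes the sign of a graph.

Oriented graphs span the \emph{graph complex} $\cG$ of \cite{Ko1}. It is graded by the number of vertices. The differential splits a vertex into two adjacent ones, and the product is disjoint union. Denote the cohomology of $\cG$ by $\cH^*$ and its dual by $\cH_*$. The algebra $\cH^*$ is freely generated by the cohomology of the complex of connected graphs.

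A graph $\gamma$ with $j$ vertices defines an operator $\gamma(f_1,\dots,f_j)$ on $G$. One places the arguments at the vertices, applies the Poisson bivector along each edge, multiplies, and skew-symmetrizes.

\subsection{Stable statements}\label{stable}

Our vector spaces depend on $n$ and on a choice of coefficients, such as $A$. Let $\cS$ be the category of such families of spaces, modulo the Serre subcategory of families that vanish for all $n\ge n_0$, where $n_0$ is independent of the coefficients.

We use the abelian categories of pro-objects and of ind-objects of $\cS$. An inverse system $(V_r)$ is zero if for every $r$ there is $r'$ such that $V_{r'}\to V_r$ vanishes for all large $n$ and all coefficients. Direct systems are treated dually. Cofinal systems are isomorphic. The word \emph{stable} refers to exactness or isomorphism in these categories, in each homological degree separately.

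The differential $d_0$ uses $A$ only through the functor $I\mapsto A^{\otimes I}$ on nonempty finite sets and all their maps. So we may take any functor $M$ from such sets to superspaces as coefficients. Functors on pointed sets, and on sets mapping onto a fixed set, will also occur.

On sets of cardinality at most $k$, a functor has a resolution by direct sums of functors represented by such sets. There are finitely many of these representable functors. Our complexes are exact in $M$, and in bounded degrees they involve only sets of bounded cardinality. The double complex of the resolution therefore gives the following principle.
\begin{itemize}
\item[(R)] If a natural complex, or the cone of a natural map, is stably exact for each representable $M$, then it is stably exact for all $M$, uniformly in $M$.
\end{itemize}

\section{Reduction to local chains}

Let $\Delta_j$ be the kernel of the multiplication $G^{\otimes j}\to G$. The bracket \eqref{br} involves at most two derivatives in the $\xi_i$. Hence the spaces
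$$Q^r_j=(A^{\otimes j}\otimes G^{\otimes j}/\Delta_j^{r+2j}\otimes\sgn)_{\Sigma_j},\qquad j\ge1,$$
form a quotient complex $Q^r$ of $C$.

\begin{definition}
The inverse system $Q=(Q^r)$ is the complex of \emph{local chains}.
\end{definition}

The dual cochains are Berezin integrals of polydifferential expressions of bounded order. The projection $C\to Q^r$ extends to a morphism of differential coalgebras
$$\Phi:C\to\Sym(Q^r).$$
It sends a chain to the sum over all partitions of its factors into blocks.

\begin{theorem}\label{T1}
For every $k$ there exist $r$ and $n_0$ with the following property. Let $n\ge n_0$, let $A$ be an arbitrary contact superalgebra, and let $P_j(A,n)$ be the image of $H_j(K(A:n))$ in $H_j(Q^r)$. Then in degrees at most $k$ the map $\Phi$ induces an isomorphism
$$H_*(K(A:n))\cong\Sym(P_*(A,n)).$$
Moreover, $P_j(A,n)$ is stably isomorphic to $H_j(Q)$ for $j\le k$.
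\end{theorem}

\subsection{Chains as polynomial functions}

Put $B=G(2)$. If $n$ is odd, we replace $A$ with the contact superalgebra $A\otimes G(1)$. In either case $K(A:n)=A\otimes B^{\otimes m}$.

The group $\Sigma_m$ permutes the copies of $B$ and lies in $SO(2m)$. The Lie algebra $\mathfrak{so}(2m)$ consists of quadratic elements $q\in G$. The action of $q$ on $C$ is homotopic to zero by means of $q\wedge{}$, and this homotopy maps $Q^{r+2}$ to $Q^r$. So $\Sigma_m$ acts trivially on $H_*(C)$ and on the system $H_*(\Sym Q)=\Sym H_*(Q)$. It is therefore enough to study $\Phi$ on $\Sigma_m$-coinvariants. We omit the terms of degree zero.

For a finite set $I$ put
$$N_I=B^{\otimes I},\qquad R_I=\Sym(N_I)=\bigoplus_m\Sym^m(N_I).$$
Then $C_{\Sigma_m}$ is the component of degree $m$ of the complex $\overline C$ with terms
$$\overline C_j=(A^{\otimes I}\otimes R_I\otimes\sgn)_{\Sigma_j},\qquad I=\{1,\dots,j\}.$$
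The superalgebra $R_I$ is noetherian. Its points form the space $X_I$ of even linear functionals on $N_I$.

A map $\varphi:I\to J$ gives a homomorphism $\varphi_*:N_I\to N_J$. Write $\mu_{ii'}$ for the one that multiplies the factors $i$ and $i'$, and $\beta_{ii'}$ for the linear map that takes their bracket. On $R_I$, each summand of the differential of $\overline C$ acts either as the homomorphism induced by some $\mu_{ii'}$ or as a derivation along this homomorphism. For $d_0$ it is the derivation that extends $\beta_{ii'}$.

A partition $\pi$ of $I$ gives a surjection $N_I\to N_\pi$ with kernel $K_\pi$. It determines a subspace $X_\pi\subseteq X_I$, the zero set of the ideal $\mathfrak i_\pi=K_\pi R_I$. We have $X_\pi\cap X_{\pi'}=X_{\pi\vee\pi'}$, where $\pi\vee\pi'$ is the finest common coarsening. Put
$$Z_I^c=\bigcup_{|\pi|\le c}X_\pi .$$

For a closed cone $Z\subseteq X_I$ defined by a homogeneous ideal $\mathfrak a$, let $R_I^Z$ be the inverse system $(R_I/\mathfrak a^r)$. It depends only on $Z$, and we call it the completion along $Z$. By the Artin--Rees lemma, completion is exact on finitely generated modules, and there are exact sequences
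\begin{equation}\label{MV}
0\to R_I^{Z\cup Z'}\to R_I^{Z}\oplus R_I^{Z'}\to R_I^{Z\cap Z'}\to0.
\end{equation}

A derivation lowers the order of vanishing by at most one. So we obtain complexes $C^{(c)}$, $U_c$ and $V_c$ if we replace $R_I$ in $\overline C$ with, respectively,
$$R_I^{Z_I^c},\qquad\bigoplus_{|\pi|=c}R_I^{X_\pi},\qquad\bigoplus_{|\pi|=c}R_I^{X_\pi\cap Z_I^{c-1}}.$$
In $U_c$ and $V_c$ the differential joins only factors from the same block.

\begin{lemma}\label{LMV}
We have $U_c\cong(\Sym^cQ)_{\Sigma_m}$. There is an exact sequence of complexes
$$0\to C^{(c)}\to C^{(c-1)}\oplus U_c\to V_c\to0.$$
\end{lemma}
\begin{proof}
The summand of $\Sym^cQ$ indexed by $\pi$ is defined by a filtration cofinal with the powers of the ideal $\Delta_\pi=\ker(G^{\otimes I}\to G^{\otimes\pi})$. This ideal is generated by the $m$ copies of $K_\pi$ in $N_I^{\otimes m}$, and by one more such kernel if $n$ is odd. Each of them is nilpotent, of an index independent of $m$. So the powers of $\Delta_\pi$ are cofinal, uniformly in $m$, with the spaces spanned by tensors that have at least $r$ factors in $K_\pi$. The coinvariants of these spaces are the components of $\mathfrak i_\pi^r$. This proves the first assertion.

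If $\pi\ne\pi'$ have $c$ blocks, then $X_\pi\cap X_{\pi'}\subseteq Z_I^{c-1}$. Add the subspaces $X_\pi$ to $Z_I^{c-1}$ one at a time and apply \eqref{MV}. This gives the exact sequence. Its maps are restrictions, so they commute with the differentials.
\end{proof}

\subsection{Collisions of blocks}

\begin{lemma}\label{Lkey}
The complex $V_c$ is stably exact.
\end{lemma}
\begin{proof}
We number the blocks, so that partitions become surjections $\varphi:I\to J=\{1,\dots,c\}$. The complex $V_c$ is recovered by taking $\Sigma_c$-coinvariants. Let $\mathfrak d\subseteq R_J$ be the intersection of the ideals $\mathfrak i_\pi$ over the partitions of $J$ with fewer than $c$ blocks. Under the identification $X_\varphi=X_J$, its zero set $Z_J^{c-1}$ is $X_\varphi\cap Z_I^{c-1}$.

\medskip
\emph{Step 1.} The ideals $\mathfrak i_\varphi^{q+|I|}$, $q\in\mathbb Z$, define a filtration by subcomplexes. Its quotient $T^q$ is formed from the spaces
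$$A^{\otimes I}\otimes R_J\otimes\Sym^{q+|I|}(K_\varphi),$$
and the differential of $T^q$ is $R_J$-linear. We can complete first along $X_\varphi$ and then along $\mathfrak d$. Modulo a fixed term of the filtration, only finitely many $T^q$ occur in bounded degrees. Since completion is exact, it suffices to prove that $T^q/\mathfrak d^rT^q$ is stably exact for fixed $q$ and $r$.

For each $m$ the weight filtration of this complex is finite in every degree. So we may replace $d$ with $d_0$. On $T^q$, the operator $d_0$ is a signed sum over the pairs $i,i'$ with $\varphi(i)=\varphi(i')$. The summand is the $R_J$-linear derivation $\partial_{ii'}$ along $\mu_{ii'}$ that sends $z\in K_\varphi$ to the image of $\beta_{ii'}(z)$ in $N_J\subset R_J$.

By (R) we may now replace $A^{\otimes I}$ with a representable functor on sets mapping onto $J$. Its basis consists of the maps $u:I_0\to I$ over $J$, where $I_0$ is fixed. Choose a section $\sigma_0$ of $I_0\to J$. Every $u$ then gives a section $\sigma=u\sigma_0$ of $\varphi$, and these sections are compatible with joining factors.

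\medskip
\emph{Step 2.} Fix $l\in J$, $b\in B$ and $x\in N_J$. Let $y\in N_J$ be the result of applying $\{b,\cdot\}$ to the $l$-th factor of $x$. We claim that multiplication by $y$ is homotopic to zero on $T^q$.

Add to $I$ a new element $0$ lying over $l$, and call the resulting surjection $\varphi^+$. We embed $K_\varphi$ in $K_{\varphi^+}$ by putting $1$ in the new factor. Let $b^{(i)}$ denote $b$ placed in the factor $i$. Put
$$z_\sigma=(b^{(0)}-b^{(\sigma(l))})\,\sigma_*(x)\in K_{\varphi^+},\qquad h(u\otimes v)=u\otimes z_\sigma v.$$
The operator $h$ is $R_J$-linear. It raises both $|I|$ and the degree in $K_\varphi$ by one, so it acts on $T^q$.

Consider the summands of $d_0h$. The derivation $\partial_{0i}$ kills $K_\varphi$, since the factor $0$ contains $1$. The tensor $\sigma_*(x)$ has $1$ in every factor outside $\sigma(J)$. Hence $\partial_{0i}z_\sigma=0$ for $i\ne\sigma(l)$, while $\partial_{0,\sigma(l)}z_\sigma=y$. So the pairs that contain $0$ contribute multiplication by $y$, up to a fixed sign.

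Now let $i,i'\ne0$ lie in one block. At most one of them belongs to $\sigma(J)$, so $\partial_{ii'}z_\sigma=0$. Moreover, $\mu_{ii'}z_\sigma$ is the element attached to the new section. These pairs therefore contribute $-hd_0$. The claim follows.

\medskip
\emph{Step 3.} Each homology module of $T^q/\mathfrak d^rT^q$ is a finitely generated graded $R_J$-module, annihilated by $\mathfrak d^r$ and by all the elements $y$. The space $\{B,B\}$ is spanned by $1,\xi_1,\xi_2$, so it is the kernel of $\int$. The common zeros of the elements $y$ are therefore the multiples of the functional $\int\otimes\dots\otimes\int$.

This functional is nonzero on $(\xi_1\xi_2)^{\otimes c}$, and that tensor is killed by every $\mu_{ll'}$. Hence the line of common zeros meets $Z_J^{c-1}$ at most at the origin. The homology module is thus finite dimensional, and its component of degree $m$ is zero for large $m$.
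\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemmas \ref{LMV} and \ref{Lkey}, the map $C^{(c)}\to U_1\oplus\dots\oplus U_c$ is a stable quasi-isomorphism. In degrees at most $c$ we have $C^{(c)}=\overline C$, and $U_{c'}=0$ for $c'>c$. Hence $\Phi$ induces a stable isomorphism
$$H_*(C)\cong\Sym H_*(Q).$$

In particular, the system $H_j(Q)$ is a direct summand of the constant system $H_j(C)$. Idempotents split in $\cS$, so $H_j(Q)$ is isomorphic to an object $P_j$ of $\cS$. The isomorphism $H_j(Q)\to P_j$ factors through one term of the system. Hence $P_j\to H_j(Q^r)$ is a monomorphism for all large $r$. Since $H_j(C)\to P_j$ is onto, $P_j$ is the image of $H_j(C)$ in $H_j(Q^r)$.
\end{proof}

\section{Local cochains of current superalgebras}

\emph{In this section the differential is $d_0$.} Let $Q^*(M)$ be the direct system dual to the local chains with coefficients in a functor $M$.

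\subsection{Graphs with external vertices}

Let $\cG(s)$ be the complex of graphs with additional \emph{external} vertices $1,\dots,s$ of arbitrary valence, in which every connected component contains an external vertex. The degree is the number of the other, \emph{internal}, vertices. The dual differential contracts the edges that have an internal end. Graphs with loops are zero.

Let $\Pois(s)$ be the space of multilinear Poisson polynomials in $s$ variables. Its dimension is $s!$. Expanding brackets by the Leibniz rule maps $\Pois(s)$ to the cocycles of degree zero in $\cG(s)$. Since we allow bivalent vertices, we include a proof of the next lemma.

\begin{lemma}[\cite{Ko2,LV}]\label{Lgraph}
The map $\Pois(s)\to\cG(s)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
We work in the dual complex. The graphs in which $s$ is isolated form a direct summand, dual to $\cG(s-1)$. On the complementary summand define $h$ as follows: make the vertex $s$ internal, and join it by one edge to a new external vertex $s$.

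In $dh(\Gamma)$, contraction of the new edge gives $\Gamma$. The other terms cancel $hd(\Gamma)$, except for contractions of edges that joined $s$ to an external vertex of $\Gamma$. In those terms $s$ is univalent and its neighbor is external. Such graphs span a subcomplex, the sum of $s-1$ copies of the dual of $\cG(s-1)$. The identity map is thus homotopic to a map into this subcomplex. By induction, $H^*(\cG(s))$ lies in degree zero and has dimension at most $s!$.

The space $\Pois(s)$ has a basis of products of left normed brackets, each starting with its least variable. Attach to a basis element the union of the paths that run through the variables of each bracket in order. This graph occurs with coefficient $\pm1$ in the expansion of that element, and it occurs in no other basis element. So $\Pois(s)\to H^0(\cG(s))$ is injective.
\end{proof}

\subsection{Cochains with a marked argument}

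Let $\mathsf T$ be the functor that sends a set to the vector space with this basis. A cochain with coefficients in $M\otimes\mathsf T$ is a cochain with one marked argument. Put $W^j(M)=Q^{j+1}(M\otimes\mathsf T)$, where the superscripts now denote cohomological degrees.

After integration by parts, a local functional on $G^{\otimes(j+1)}$ has a unique form $\int f_0\,p(f_1,\dots,f_j)$. Here $p$ lies in the space $\cD_j$ of polydifferential operators, filtered by order. Thus
$$W^j(M)=\Hom_{\Sigma_j}\big(M(\{0,\dots,j\}),\cD_j\otimes\sgn\big).$$
This complex is defined for every functor $M$ on pointed sets. For $L=A\otimes\po(n)$ it consists of the local cochains of $L$ with values in $L^*$.

The complex $W(F)$ of local cochains of $\po(n)$ with values in $G$ is a commutative differential algebra. Its elements extend $A$-multilinearly, so $W(M)$ is a module over it. The derivation $D$ is a cocycle $c\in W^1(F)$.

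Let $CH(M)$ be the complex obtained by replacing $\cD_j$ with $\Pois(j)$. It maps to $W(M)$. Its differential uses two operations on $p$: substituting a bracket for a variable, and taking the bracket of $p$ with a variable. The Poincar\'e--Birkhoff--Witt symmetrization identifies $\Pois(j)$ with the multilinear associative polynomials and commutes with both operations. In the associative version the cochains are the skew-symmetrizations of
$$\lambda(a_0,\dots,a_j)\operatorname{tr}(f_0f_1\cdots f_j),$$
and the differential is the Hochschild coboundary of $\lambda$ \cite{LQ,Lo}. Hence $CH(M)$ is dual to the Hochschild complex of $M$. Denote its cohomology by $HH^*(M)$.

\begin{lemma}\label{Lmark}
Multiplication gives a stable quasi-isomorphism
$$\cG\otimes\Lambda[c]\otimes CH(M)\to W(M).$$
Here $\cG$ is viewed as a direct system, filtered by the number of edges minus the number of vertices.
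\end{lemma}
\begin{proof}
By (R) we may assume that $M$ is represented by a pointed set. Filter $M$ according to which elements a map identifies with each other or with the base point. The quotients are functors $M_s$, spanned by the injections of $\{1,\dots,s\}$ that avoid the base point. So we may take $M=M_s$.

The normalized Hochschild complex of $M_s$ is concentrated in degree $s$. Hence $CH(M_s)$ is quasi-isomorphic to its lowest term $\Pois(s)$. Up to the same shift, $W(M_s)$ is the complex $C^*(\po(n),\cD_s)$, filtered by order.

This complex consists of polynomials in the $\xi_i$, in the derivatives $\partial^\alpha f$ of a generic argument $f$ of degree one, and in the derivatives of arguments $g_1,\dots,g_s$ of degree zero, each $g_i$ occurring once. Its differential is $dp=\{f,p\}+d'p$, where $d'$ commutes with partial derivatives and
$$d'\xi_i=0,\qquad d'f=-\tfrac12\{f,f\},\qquad d'g_i=-\{f,g_i\}.$$
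Put $\theta_i=\partial_if$. Replace the generator $f$ with $c=\sum\xi_i\theta_i-2f$. Since $f^2=0$, this changes orders by at most one. The Leibniz rule gives
\begin{equation}\label{gen}
\begin{gathered}
d\xi_i=\pm\theta_i,\qquad d\theta_i=0,\qquad dc=0,\\
d(\partial^\alpha f)=-\tfrac12\sum_{\beta,\beta'\ne\emptyset}\pm\{\partial^\beta f,\partial^{\beta'} f\}\quad(|\alpha|\ge2),\\
d(\partial^\alpha g_i)=-\sum_{\beta\ne\emptyset}\pm\{\partial^\beta f,\partial^{\beta'} g_i\},
\end{gathered}
\end{equation}
where the sums run over decompositions $\alpha=\beta\sqcup\beta'$.

The last two lines involve only derivatives of $f$ of order at least two. They define the differential for the subalgebra $\mathfrak m\subset\po(n)$ spanned by the monomials of degree at least two. In particular, $\cG\to W(F)$ is a morphism of differential algebras. We have obtained an isomorphism of complexes
$$C^*(\po(n),\cD_s)\cong G[\theta_1,\dots,\theta_n]\otimes\Lambda[c]\otimes C^*(\mathfrak m,(G^*)^{\otimes s}).$$

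The first factor is the de Rham complex of $G$, and its cohomology is $F$. Its elements of bounded degree have bounded order. The third factor is graded by weight, and we may replace it with its invariants under $\mathfrak{so}(n)\subset\mathfrak m$. When degree and order are bounded and $n$ is large, the fundamental theorems of invariant theory identify these invariants with $\cG\otimes\cG(s)$, as in \cite{Ko1,Ha}. It remains to apply Lemma \ref{Lgraph}.
\end{proof}

\subsection{Removing the mark}

Let $\rho:Q^{j+1}(M)\to W^j(M)$ regard one argument of a cochain as marked. Define $\iota:W^j(M)\to Q^{j+1}(M)$ by
$$(\iota x)(u_0,\dots,u_j)=\sum_i\pm\,x(Du_i;u_0,\dots,\widehat u_i,\dots,u_j).$$
Both maps are morphisms of complexes, the second because $D$ is a derivation. We have
\begin{equation}\label{iota}
\iota\rho=w,\qquad\iota(cx)=0.
\end{equation}
The first identity is the definition of weight. In the second, the marked argument of $x$ is a product $Du_i\cdot Du_{i'}$, and the terms $(i,i')$ and $(i',i)$ cancel.

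\begin{lemma}\label{Lunmark}
The map $\iota:\cG\otimes CH(M)\to Q^{*+1}(M)$ is a stable quasi-isomorphism.
\end{lemma}
\begin{proof}
Fix a bound $k$ for the number of arguments. The cochains given by Lemma \ref{Lmark} vanish on chains of degree less than $n$ in the $\xi_i$. So for every $M$ the cohomology of $Q^*(M\otimes\mathsf T)$ has weights at least $n-2k$. The chain complex of a simplex gives an exact sequence
\begin{equation}\label{simplex}
\cdots\to\Lambda^2\mathsf T\to\mathsf T\to F\to0
\end{equation}
of functors on nonempty sets, and $\Lambda^s\mathsf T$ is a direct summand of $\mathsf T^{\otimes s}$. Hence the same bound on weights holds for the cohomology of $Q^*(M)$.

Thus $w$ is stably invertible on this cohomology. By \eqref{iota} and Lemma \ref{Lmark}, $\iota$ maps $X=\cH^*\otimes HH^*(M)$ onto it.

To prove injectivity we may assume, by (R), that $M$ is representable. Consider the direct summand of $W(M)$ formed by the $O(n)$-invariant operators. They are spanned by complete contractions of derivatives and of the $\xi_i$. In bounded degree and order, this complex is independent of $n$ for large $n$, because the formulas \eqref{gen} produce no traces. By Lemma \ref{Lmark} its cohomology is $X\oplus cX$.

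Let $x\in\cG\otimes CH(M)$, so that $x$ is given by invariant operators $p$ with constant coefficients. We compute $\rho\iota(x)$. In the term $i=0$ we use
$$\int(Df_0)\,p=\int f_0\,(n-2-E)p.$$
In the other terms we integrate by parts to remove the derivatives from $f_0$. One of these derivatives may fall on the coefficient $\xi$ of $Df_i$. This only contracts a derivative of $f_i$ with a derivative of another argument, and gives no factor $n$. Therefore
$$\rho\iota(x)=nx+U(x),$$
where the chain map $U$ is independent of $n$.

The part of $X$ of a given degree and a given weight relative to $n$ is finite dimensional. On it, $\rho\iota$ followed by reduction modulo $cX$ is $n$ plus a fixed matrix. This operator is invertible for large $n$, so $\iota$ is injective there.
\end{proof}

By Theorem \ref{T1}, the cohomology of $Q^*(F)$ in each degree is a constant system. So Lemma \ref{Lunmark} implies that only finitely many weights occur in $\cH^j$, and $\dim\cH^j<\infty$. This is also known from \cite{WZ}. The maps above are transposes of natural maps of chain complexes. Together with Theorem \ref{T1}, they give the following result.

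\begin{theorem}\label{T2}
For every $k$ there exists $n_0$ such that, for all $n\ge n_0$ and every unital associative commutative superalgebra $A$ with the zero bracket,
$$P_{j+1}(A,n)\cong\bigoplus_{i=0}^jHH_i(A)\otimes\cH_{j-i},\qquad j<k.$$
This isomorphism is natural in $A$ and has the parity of $n$. Thus, in degrees at most $k$,
$$H_*(A\otimes\po(n))\cong\Sym\big((HH_*(A)\otimes\cH_*)[1]\big).$$
\end{theorem}

For an arbitrary contact bracket on $A$, the weight filtration gives a spectral sequence that converges to $H_*(K(A:n))$. Theorem \ref{T2} computes its first page in degrees at most $k$.

\begin{remark}
We have $\cH_0=F$ and $\cH_1=(0)$. So $P_1=A$ and $P_2=\Omega^1_A$ for the zero bracket. The functionals $\langle a\,|\,b\rangle=\lambda(da\cdot b)$ on $P_2$ are the bilinear forms that describe mixed cyclic cocycles in \cite[Lemma 11]{MZZ1}.
\end{remark}

\section{Poisson and Hamiltonian superalgebras}

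For a cocycle $\gamma\in\cG$ of degree $j$ define a cocycle of $\po(n)$ by
$$\kappa_\gamma(f_0,\dots,f_j)=\sum_{i=0}^j\pm\int(Ef_i-2f_i)\,\gamma(f_0,\dots,\widehat f_i,\dots,f_j).$$
The empty graph gives $\kappa=(n-2)\int$. Its kernel $\po'(n)$ is the derived superalgebra of $\po(n)$. It is the Tits--Kantor--Koecher superalgebra of the Kantor double of $G(n-3)$, see \cite{CK,MZZ1}.

\begin{theorem}\label{T3}
Let $n$ be large in terms of $k$. In degrees at most $k$, the ring $H^*(\po(n))$ is the free graded commutative superalgebra on the classes $\kappa_\gamma$, where $\gamma$ runs over a homogeneous basis of $\cH^*$. The ring $H^*(\po'(n))$ is free on the classes $\kappa_\gamma$ with $\deg\gamma>0$.
\end{theorem}
\begin{proof}
The first assertion is the case $A=F$ of Theorem \ref{T1} and Lemma \ref{Lunmark}. We use it up to degree $k+1$ and show that $H^*(\po'(n))=H^*(\po(n))/(\kappa)$.

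If $n$ is odd, then $\kappa$ is a polynomial generator both of the cochains and of the cohomology, and $C^*(\po'(n))=C^*(\po(n))/(\kappa)$. The claim follows from the long exact sequence.

Let $n$ be even, and let $\tau$ be the action of $\xi_1\cdots\xi_n$ on $H^*(\po'(n))$. It shifts weights, so it is nilpotent in each degree. There is an exact sequence
$$H^{j-1}(\po')\xrightarrow{\tau}H^{j-1}(\po')\xrightarrow{e}H^j(\po)\xrightarrow{\rm res}H^j(\po')\xrightarrow{\tau}H^j(\po'),$$
in which $e\circ{\rm res}$ is a nonzero multiple of multiplication by $\kappa$. Let $y\in\ker\tau\cap\operatorname{im}\tau$. Then $y={\rm res}(x)$ with $\kappa x=0$. By freeness $x$ is divisible by $\kappa$, so $y=0$. Hence $\tau=0$, and the restriction map is onto with kernel $(\kappa)$.
\end{proof}

Let $A_m=F[p_1,\dots,p_m,q_1,\dots,q_m]$ with the standard Poisson bracket.

\begin{theorem}\label{T4}
For every $k$ there exists $n_0$ such that, for all $n\ge n_0$ and all $m$,
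$$H_*(K(A_m:n))\cong\Sym(\cH_*[2m+1])$$
in degrees at most $k$. The generators have the parity of $n$.
\end{theorem}
\begin{proof}
Put $A=A_m$ and $L=K(A:n)$. We take graded duals with respect to polynomial degree. Let $e$ be the Euler derivation of $A$. Then $\widetilde D=D+e$ is a derivation both of $L$ and of $A\otimes\po(n)$. Define $\tilde\iota$ and $\tilde c=c+e$ as before, with $\widetilde D$ in place of $D$.

Let $(\Omega_A^*,\delta)$ be the Koszul--Brylinski complex. The symplectic star operator identifies it with the de Rham complex, so its homology is one dimensional and lies in degree $2m$ \cite{Br}. The formula
\begin{equation}\label{forms}
a_0f_0\otimes a_1f_1\wedge\dots\wedge a_jf_j\longmapsto\pm\,a_0\,da_1\cdots da_j\int f_0f_1\cdots f_j
\end{equation}
defines a chain map $C_*(L,L)\to(\Omega^*_A,\delta)$. Indeed, it is the canonical map to the Koszul--Brylinski complex of $A\otimes G$, followed by setting $d\xi_i=0$ and integrating.

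The Poisson bivector of $A\otimes G$ has constant coefficients. Placing it on the edges gives a morphism $\cG\to C^*(L,L)$, by the computation \eqref{gen}. Choose homogeneous cocycles representing a basis of $\cH^*$. Multiply them by the cochains coming from \eqref{forms} and apply $\tilde\iota$. We obtain a chain map
$$Y=\cH^*\otimes(\Omega_A^*)^*\to C^{*+1}(L).$$

Filter by weight. The differential of $Y$ vanishes on the associated graded complex, and only the bivector of $G$ remains on the edges. By the Hochschild--Kostant--Rosenberg theorem \cite{Lo}, the associated graded map is
$$\tilde\iota:X=\cH^*\otimes HH^*(A)\to H^{*+1}(Q^*(A),d_0).$$

We claim that it is bijective. The operator $\tilde\iota\rho$ is the weight plus the degree in $p_i,q_i$, so it is invertible on the target. Hence $\tilde\iota$ maps $H^*(W(A))=X\oplus cX$ onto the target. Multiplication by the cocycle $e$ preserves $CH(A)$, so $X\oplus cX=X+\tilde cX$. As in \eqref{iota}, $\tilde\iota(\tilde cX)=(0)$. Thus $\tilde\iota$ is onto already on $X$. It preserves the degree in $p_i,q_i$. By Theorem \ref{T2}, the homogeneous components of the source and the target have equal finite dimensions. This proves the claim.

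By Theorem \ref{T1}, the map $\Sym(Y[1])\to C^*(L)$ is an isomorphism on the first pages of the weight spectral sequences in degrees at most $k+1$. The filtrations are finite in each degree. So it induces an isomorphism of cohomology in degrees at most $k$. Finally, $H^*(Y)=\cH^*[2m]$.
\end{proof}

\section{Contact superalgebras of vector type}

Let $A$ be an associative commutative superalgebra with an even derivation $\partial:a\mapsto a'$ and the bracket $[a,b]=a'b-ab'$. Then \eqref{br} takes the form
\begin{equation}\label{vec}
[u,v]=\{u,v\}+\tfrac12(Du\cdot v'-u'\cdot Dv).
\end{equation}

\begin{theorem}\label{T5}
For every $k$ there exists $n_0$ such that
$$H_j(K(A:n))=(0),\qquad1\le j\le k,$$
for all $n\ge n_0$ and all superalgebras $A$ of vector type with $1\in A_{\bar0}'A_{\bar0}$.
\end{theorem}
\begin{proof}
Choose even elements such that $\sum_\alpha b_\alpha a_\alpha'=1$.

\medskip
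\emph{Step 1.} Let $A^0$ be the differential algebra defined by the generators $a_\alpha,b_\alpha$ and this one relation. Each derivative of the relation is linear in the highest derivatives of the $b_\alpha$, with the unimodular row $(a'_\alpha)$ of coefficients. So $A^0$ is an increasing union of smooth algebras.

Take a simplicial resolution of $A$ by free differential superalgebras over $A^0$. By the K\"unneth formula it induces a resolution of every $C_j$. Since our bound will not depend on $A$, we may assume that $A$ is itself free over $A^0$.

Let $\mathfrak a_I$ be the kernel of $A^{\otimes I}\to A$. For a pointed set $I$ we now have
$$\mathfrak a_I^p/\mathfrak a_I^{p+1}=\Sym_A^p\big((\Omega_A^1)^{\oplus(I\setminus0)}\big).$$
The Hochschild homology of this functor is $\Omega_A^p$, in degree $p$. Comparing with the Hochschild--Kostant--Rosenberg isomorphism $HH_*(A)=\Omega_A^*$, we get
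\begin{equation}\label{conn}
HH_j(\mathfrak a^p)=(0)\quad\text{for }j<p.
\end{equation}

\medskip
\emph{Step 2.} Let $C(0)$ be the quotient of $C_{>0}$ by the chains of weight greater than $3n/2$. The weights of $Q^r$ are less than $n+r$, so $C\to Q^r$ factors through $C(0)$ for large $n$. By Theorem \ref{T1}, it is enough to prove that $C(0)$ is stably exact.

Let $C(s)$ be the same quotient with coefficients $A^{\otimes I}\otimes\mathsf T(I)^{\otimes s}$. It is the multilinear part of the complex for $A[x_1,\dots,x_s]$, where $x_i'=0$. By \eqref{simplex}, it suffices to treat $C(s)$ for $s\ge1$.

In bounded degrees, the weights of the generators in Theorem \ref{T2} differ from $n$ by a bounded amount. Hence the $d_0$-homology of $C(s)$ is stably that of the local chains. Also, moving the bound $3n/2$ by $2$ does not change the homology of $C(s)$.

\medskip
\emph{Step 3.} Mark the factor that contains $x_1$ and give it the index $0$. For an even element $a\in A$, let $a^{(i)}$ multiply the $i$-th factor by $a$, and let $\varepsilon_a$ insert $a$ as a new factor. Let $\nu$ be the signed sum, over the unmarked factors $u$, of the operators that remove $u$ and multiply the marked factor by $-\frac12Du$. With a suitable sign of $d$, formula \eqref{vec} gives the graded commutators
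$$[d,\varepsilon_a]=\sum_i\big(a\partial+\tfrac12a'D\big)^{(i)},\qquad[d,a^{(0)}]=\pm(a')^{(0)}\nu,\qquad[\nu,\varepsilon_1]=1.$$
Since $\varepsilon_1^2=0$, the operator $\nu\varepsilon_1$ is idempotent.

Put $\eta_\alpha=\varepsilon_{a_\alpha}-a_\alpha^{(0)}\varepsilon_1$ and $h=\sum_\alpha b_\alpha^{(0)}\eta_\alpha$. Then
$$S=[d,h]=\tfrac12w+\Theta\pm\nu\varepsilon_1+S_+,$$
where
\begin{align*}
\Theta&=\sum_{\alpha,i}b_\alpha^{(0)}\big(a_\alpha^{(i)}-a_\alpha^{(0)}\big)\partial^{(i)},\\
S_+&=\tfrac12\sum_{\alpha,i}b_\alpha^{(0)}\big((a'_\alpha)^{(i)}-(a'_\alpha)^{(0)}\big)D^{(i)}\pm\sum_\alpha(b'_\alpha)^{(0)}\nu\eta_\alpha .
\end{align*}
The operator $S$ preserves weight, and $h$ lowers it by $2$. By the last remark of Step 2, $S$ acts as zero on the homology of $C(s)$. We will show that $S$ is stably invertible on the $d_0$-homology of the local chains. By the weight filtration it is then invertible on the homology of $C(s)$, which must therefore vanish.

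\medskip
\emph{Step 4.} Filter the local chains by the powers of $\mathfrak a$. By Lemma \ref{Lmark}, \eqref{conn} and the Eilenberg--Zilber theorem, the subcomplex with coefficients $\mathfrak a^p\otimes\mathsf T^{\otimes s}$ is stably exact in degrees less than $p$. So only finitely many quotients $\mathfrak a^p/\mathfrak a^{p+1}$ matter in a given degree.

The operator $S_+$ raises this filtration, and the other summands of $S$ preserve it. On a quotient, the operators $w$, $\Theta$ and $\nu\varepsilon_1$ commute with each other and with $d_0$. The operator $\Theta$ acts as the derivation of the symmetric algebra induced by the projection
$$\Omega^1_A\to\Omega^1_A,\qquad da\mapsto a'\sum_\alpha b_\alpha\,da_\alpha .$$
So it is diagonalizable with nonnegative integer eigenvalues. The eigenvalues of $\nu\varepsilon_1$ are $0$ and $1$. By Lemma \ref{Lmark}, the weights of the homology in degree $j$ are at least $n-2j$.

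On this homology $S$ is therefore diagonalizable, with rational eigenvalues at least $\frac n2-j-1$. It is invertible for large $n$, and the theorem follows.
\end{proof}

\end{document}
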